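\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conjecture}[prop]{Conjecture}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{densethm}{Theorem~\ref{thm:dense}}

\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\newtheorem{definition}[prop]{Definition}

\begin{document}
\title{Chromatic roots of graphs of given order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complete graph on $n$ vertices has a chromatic root at $n-1$, and it is conjectured that no graph on $n$ vertices has a complex chromatic root of larger modulus. The best previous bound is $4.25(n-1)$. We prove the conjecture up to a factor of $4/3$: for $n\geq 2$, every chromatic root has modulus less than $\frac43(n-1)$. We also show that the chromatic roots of a graph with $\mu$ non-edges lie within distance $4\sqrt{\mu}$ of the interval $[0,n-1]$. This is sharp up to the constant, and it confirms the conjecture asymptotically for graphs with $o(n^2)$ non-edges. The exact conjecture remains open, and we close with some related questions.
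\end{abstract}

\maketitle

\section{Introduction}

In \cite{Sokal}, Sokal proved that the complex roots of the chromatic polynomial of a graph are bounded by a constant multiple of its maximum degree. In particular, the roots of a graph with $n$ vertices have modulus $O(n)$. For real roots the exact bound is classical: they lie in $[0,n-1]$, and the complete graph has a root at each endpoint. Brown and Erey asked whether the complete graph remains extremal when non-real roots are included, and Csikv\'ari--Frenkel--Hladk\'y--Hubai conjectured that it does.

\begin{conjecture}[{\cite[Question~3.2]{BE1}, \cite[Conj.~4.1]{CFHH}}]
\label{conj:main}
Every chromatic root $z$ of a graph with $n$ vertices satisfies $|z|\leq n-1$.
\end{conjecture}

We do not prove Conjecture~\ref{conj:main} in full. We prove it up to a factor of $4/3$ for all graphs, and up to a factor of $1+o(1)$ for graphs that are nearly complete. We first fix notation and describe the bounds that were known.

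\subsection{Definitions}

Graphs are finite and simple, and the \textbf{order} of a graph is its number of vertices. The \textbf{chromatic polynomial} $P(G)=P(G,z)$ is the polynomial whose value at a positive integer $z$ is the number of proper colorings of $G$ with $z$ colors. For the graph with no vertices it is $1$. The complex zeros of $P(G)$ are the \textbf{chromatic roots} of $G$.

A \textbf{non-edge} is a pair $uv$ of distinct non-adjacent vertices. For a non-edge $uv$ of $G$, let $G+uv$ be the result of adding the edge $uv$, and let $G/uv$ be the result of identifying $u$ with $v$ and merging parallel edges. Apart from the rule that an isolated vertex multiplies $P$ by $z$, the only property of chromatic polynomials needed for our two theorems is the \textbf{deletion--contraction} relation
\begin{equation}
\label{eq:dc}
P(G)-P(G+uv)=P(G/uv).
\end{equation}

Let $H$ be a graph with vertex set $V$ and let $T\subseteq V$. We write $H^T$ for the graph obtained by adding a new vertex whose neighborhood is $T$. For $u\in V\sm T$, we write $H+uT$ for the graph obtained by adding all missing edges between $u$ and $T$.

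\subsection{Previous work}

Conjecture~\ref{conj:main} was checked by computer for $n\leq 10$ in \cite{CFHH}. The known bounds that are linear in $n$ come from bounds of the form $C\Delta$, where $\Delta$ is the maximum degree. Sokal's constant $C=7.97$ was lowered to $6.91$ by Fern\'andez--Procacci \cite{FP}, then to $5.94$ by Jenssen--Patel--Regts \cite{JPR}, and most recently to the following value.

\begin{theorem}[Bencs--Regts \cite{BR}]
\label{thm:BR}
The chromatic roots of a graph of maximum degree $\Delta$ have modulus at most $4.25\Delta$. In particular, those of a graph of order $n$ have modulus at most $4.25(n-1)$.
\end{theorem}

Bounds of this form are not expected to come close to Conjecture~\ref{conj:main}. Computations with complete bipartite graphs indicate that $C$ cannot be smaller than $1.59$; see \cite[\S4.1]{CFHH}.

For graphs with very few non-edges there is a better estimate, which comes from expanding $P(G)$ in falling factorials.

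\begin{theorem}[{Brown--Erey \cite[\S2.3]{BE2}}]
\label{thm:BE}
The chromatic roots of a graph of order $n$ with $\mu$ non-edges have modulus at most $n-1+\sqrt2\,\mu$.
\end{theorem}

\subsection{New results}

In Section~\ref{sec:recursions}, we give two recursions for ratios of chromatic polynomials. The first describes the effect of adding a vertex, and the second describes the effect of adding an edge. In Section~\ref{sec:dense}, we use the first recursion to replace $\mu$ by $\sqrt\mu$ in Theorem~\ref{thm:BE}.

\begin{densethm}
Let $G$ be a graph of order $n$ with $\mu$ non-edges. Every chromatic root of $G$ lies within distance $4\sqrt\mu$ of the real interval $[0,n-1]$.
\end{densethm}

In Section~\ref{sec:main}, we combine the two recursions to prove our main result.

\begin{mainthm}
Every chromatic root $z$ of a graph of order $n\geq2$ satisfies $|z|<\frac43(n-1)$.
\end{mainthm}

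Both proofs trap certain ratios of partition functions in regions of the plane by induction. This general strategy is well established; see for example Barvinok \cite{Barvinok} and, for colorings, Liu--Sinclair--Srivastava \cite{LSS}. Our expansions are taken around the complete graph, so the error terms are indexed by non-edges. Each non-edge can be charged equally to its two endpoints, which saves a factor of two.

Section~\ref{sec:remarks} contains an application to graph limits and some open questions.

\section{Recursions for ratios of chromatic polynomials}
\label{sec:recursions}

Throughout this section $H$ is a graph with vertex set $V$. For $u\in V$, let $N_u$ be the neighborhood of $u$ in $H$, and let
\[
d_u:=|V|-1-|N_u|
\]
be the number of \emph{non-edges} of $H$ that contain $u$.

\begin{definition}
For $T\subseteq V$ and $u\in V\sm T$, define the \textbf{vertex ratio} and the \textbf{star ratio}
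\[
a_H(T):=\frac{P(H^T)}{P(H)} \qquad\text{and}\qquad x_H(u,T):=\frac{P(H+uT)}{P(H)}.
\]
For a non-edge $uv$ and a set $W$ with $N_u\cup N_v\subseteq W\subseteq V\sm\{u,v\}$, define the \textbf{pair ratio}
\[
r_H(uv,W):=\frac{P\bigl((H-u-v)^W\bigr)}{P(H)}.
\]
\end{definition}

These are rational functions of $z$. Note that $a_H(\varnothing)=z$, and that for each vertex $u$ we have
\begin{equation}
\label{eq:remove}
P(H)=a_{H-u}(N_u)\,P(H-u).
\end{equation}
Writing $K=H-u-v$, it follows that
\begin{equation}
\label{eq:x}
x_H(u,T)=\frac{a_{H-u}(N_u\cup T)}{a_{H-u}(N_u)}
\end{equation}
and
\begin{equation}
\label{eq:r}
r_H(uv,W)=\frac{x_{H-u}(v,W)}{a_{H-u}(N_u)}=\frac{a_K(W)}{a_K(N_v)\,a_{H-u}(N_u)}.
\end{equation}
The pair ratio is symmetric in $u$ and $v$, so \eqref{eq:r} also holds with $u$ and $v$ exchanged.

\subsection{Adding a vertex}

If $T$ is a clique then $a_H(T)=z-|T|$. In general there is one correction for each non-edge inside $T$. For integers $z\geq|V|$, the quantity $z-a_H(T)$ is the mean number of colors on $T$ in a random proper coloring. Telescoping identities like those below are familiar in that setting, for instance from Dong's work on mean color numbers \cite{Dong}.

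\begin{prop}
\label{prop:vertex}
Let $T\subseteq V$. For $u\in V\sm T$ we have
\begin{equation}
\label{eq:first}
a_H(T)-a_H(T\cup\{u\})=x_H(u,T)
\end{equation}
and, for suitable sets $W_v$,
\begin{equation}
\label{eq:star}
1-x_H(u,T)=\sum_{v\in T\sm N_u} r_H(uv,W_v).
\end{equation}
Moreover, for suitable sets $W_{uv}$,
\begin{equation}
\label{eq:second}
a_H(T)=z-|T|+\sum_{uv} r_H(uv,W_{uv}),
\end{equation}
where the sum is over the non-edges contained in $T$.
\end{prop}

\begin{example}
Let $H$ consist of three isolated vertices and let $T=V$. Then $H^T$ is a star with three leaves, and \eqref{eq:second} reads
\[
\frac{z(z-1)^3}{z^3}=z-3+\frac1z+\frac1z+\frac{z-1}{z^2}.
\]
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:vertex}]
Identifying the new vertex of $H^T$ with $u$ produces $H+uT$, so \eqref{eq:first} is an instance of \eqref{eq:dc}.

For \eqref{eq:star}, add the missing edges from $u$ to $T$ one at a time. Just before $uv$ is added, the current graph $H'$ differs from $H$ only by extra edges at $u$. Thus $H'/uv=(H-u-v)^{W_v}$ for some $W_v\supseteq N_u\cup N_v$. Summing \eqref{eq:dc} over these steps gives \eqref{eq:star}.

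Finally, build $T$ from the empty set one vertex at a time, and apply \eqref{eq:first} and \eqref{eq:star} at each step. Each non-edge in $T$ appears once, namely when its second endpoint is added. This gives \eqref{eq:second}.
\end{proof}

A vertex $u$ lies in at most $d_u$ of the non-edges contained in $T$. Summing over these non-edges, we therefore have
\begin{equation}
\label{eq:charge}
\sum_{uv}\frac{2}{\sqrt{d_ud_v}}\leq\sum_{uv}\left(\frac1{d_u}+\frac1{d_v}\right)\leq |T|.
\end{equation}
(This is the usual argument for the upper bound on the Randi\'c index.)

\subsection{Adding an edge}

For a non-edge $uv$ of $H$, put
\[
F_H(uv):=\frac{P(H)}{P(H/uv)}.
\]
By \eqref{eq:dc} we have
\begin{equation}
\label{eq:edge}
\frac{P(H+uv)}{P(H)}=1-\frac1{F_H(uv)}.
\end{equation}
The next result expresses $F_H(uv)$ through ratios of graphs of smaller order.

\begin{prop}
\label{prop:edge}
Let $uv$ be a non-edge of $H$. Put $K=H-u-v$, $L=H/uv$, $W=N_u\cup N_v$, $s=|N_u\sm N_v|$ and $t=|N_v\sm N_u|$. Then
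\begin{equation}
\label{eq:F}
F_H(uv)=a_L(N_u)+X+\frac{Y}{a_K(W)},
\end{equation}
where
\begin{compactitem}
\item $X$ is a sum of $s$ star ratios of $L$, and
\item $Y$ is a sum of $st$ terms, each a product of two star ratios of graphs of order $|V|-2$.
\end{compactitem}
\end{prop}

\begin{example}
Let $H$ consist of two disjoint edges, one containing $u$ and the other containing $v$. Then $K$ consists of two isolated vertices, $L$ is a path on three vertices, and $s=t=1$. We have $F_H(uv)=z$, and \eqref{eq:F} reads
\[
z=(z-1)+\frac{z-2}{z-1}+\frac{(z-1)/z}{(z-1)^2/z}.
\]
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
For sets $A,B$ of vertices of $K$, let $Z(A,B)$ be the chromatic polynomial of the graph obtained from $K$ by adding two non-adjacent vertices with neighborhoods $A$ and $B$. Then $Z(N_u,N_v)=P(H)$. Since $L=K^W$, we also have
\[
Z(A,W)=Z(W,A)=a_L(A)P(L).
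\]
For distinct vertices $w\notin A$ and $w'\notin B$ of $K$, two applications of \eqref{eq:dc} give
\begin{multline*}
Z(A,B)-Z(A\cup\{w\},B)-Z(A,B\cup\{w'\})+Z(A\cup\{w\},B\cup\{w'\})\\
=P(K+wA+w'B)=P(K)\,x_K(w,A)\,x_{K+wA}(w',B).
\end{multline*}
Let $A$ grow from $N_u$ to $W$ in $t$ steps and let $B$ grow from $N_v$ to $W$ in $s$ steps. The two sets of added vertices are disjoint. Summing over all pairs of steps yields
\[
P(H)-\bigl(a_L(N_u)+a_L(N_v)-a_L(W)\bigr)P(L)=P(K)\,Y,
\]
with $Y$ as described. Now divide by $P(L)=a_K(W)P(K)$, and use \eqref{eq:first} to write $X=a_L(N_v)-a_L(W)$ as a sum of $s$ star ratios.
\end{proof}

\section{Roots of graphs with few non-edges}
\label{sec:dense}

When there are few non-edges, the correction in \eqref{eq:second} is small enough to be estimated directly.

\begin{theorem}
\label{thm:dense}
Let $G$ be a graph of order $n$ with $\mu$ non-edges. Every chromatic root of $G$ lies within distance $4\sqrt\mu$ of the real interval $[0,n-1]$.
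\end{theorem}

\begin{proof}
Fix $z$ at distance $\delta>4\sqrt\mu$ from $[0,n-1]$. We claim that every proper induced subgraph $H$ of $G$ satisfies $P(H)\neq0$ and
\begin{equation}
\label{eq:dense}
\bigl|a_H(T)-(z-|T|)\bigr|\leq\delta/2\qquad\text{for all } T.
\end{equation}
Since $|T|\leq n-1$, the bound \eqref{eq:dense} implies $|a_H(T)|\geq\delta/2$. Thus the claim and \eqref{eq:remove} give $P(G)\neq0$.

We use induction on the order of $H$. The claim is clear for the graph with no vertices. In the inductive step, $P(H)\neq0$ follows from \eqref{eq:remove}. Consider a pair ratio $r_H(uv,W)$, labeled so that $d_v\leq d_u$, and let $K=H-u-v$. Put $\rho=\bigl|z-|N_v|\bigr|$, so that $\rho\geq\delta$. Since $0\leq|W|-|N_v|\leq d_v$, the inductive hypothesis gives
\[
\left|\frac{a_K(W)}{a_K(N_v)}\right|\leq\frac{\rho+d_v+\delta/2}{\rho-\delta/2}\leq 3+\frac{2d_v}{\delta}.
\]
By \eqref{eq:r}, it follows that
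\[
|r_H(uv,W)|\leq\frac6\delta+\frac{4\sqrt{d_ud_v}}{\delta^2}.
\]
The graph $H$ has at most $\mu$ non-edges, and summing over them gives $\sum_{uv}d_ud_v\leq\frac12\left(\sum_u d_u\right)^2\leq2\mu^2$. Hence $\sum_{uv}\sqrt{d_ud_v}\leq\sqrt2\,\mu^{3/2}$ by the Cauchy--Schwarz inequality. The sum in \eqref{eq:second} therefore has modulus at most
\[
\frac{6\mu}{\delta}+\frac{4\sqrt2\,\mu^{3/2}}{\delta^2}\leq\left(\frac38+\frac{\sqrt2}{16}\right)\delta<\frac\delta2,
\]
which proves \eqref{eq:dense}.
\end{proof}

\begin{cor}
The chromatic roots of graphs of order $n$ with $o(n^2)$ non-edges have modulus at most $(1+o(1))n$.
\end{cor}

\section{Roots of arbitrary graphs}
\label{sec:main}

We now remove the restriction on the number of non-edges.

\begin{theorem}
\label{thm:main}
Every chromatic root $z$ of a graph of order $n\geq2$ satisfies $|z|<\frac43(n-1)$.
\end{theorem}

For the rest of this section we fix a real number $m>0$ and evaluate all polynomials at a point
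\[
z=\tfrac43\,m\,e^{i\varphi},\qquad 0\leq\varphi\leq\pi.
\]
Call a graph \textbf{small} if its order is at most $m$. In a small graph we have
\begin{equation}
\label{eq:room}
m-|N_u|\geq d_u\qquad\text{for every vertex } u.
\end{equation}
Our goal is to show that the vertex ratios of small graphs do not vanish. We do so by bounding their distance from the values they take on cliques.

\begin{definition}
Let $c>0$. A graph $H$ is \textbf{$c$-tame} if $P(H)\neq0$ and
\[
\bigl|a_H(T)-(z-|T|)\bigr|\leq c\,|T|\qquad\text{for all } T.
\]
\end{definition}

\begin{lemma}
\label{lem:tame}
Let $H$ be a graph with $P(H)\neq0$.
\begin{compactenum}[(i)]
\item If $|r_H(uv,W)|\leq 2c/\sqrt{d_ud_v}$ for every pair ratio, then $H$ is $c$-tame. In particular, this holds if every pair ratio has modulus at most $2c/d_u$ for each choice of the endpoint $u$.
\item If $H$ is $c$-tame, then for all $T$ we have
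\[
|a_H(T)|\geq\tfrac43m-(c+\cos\varphi)|T|\qquad\text{and}\qquad \im a_H(T)\geq\im z-c\,|T|.
\]
\end{compactenum}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:second} and \eqref{eq:charge}. For part (ii), take the real part of $e^{-i\varphi}a_H(T)$ and the imaginary part of $a_H(T)$.
\end{proof}

We treat three ranges of $\re z$ separately, each by induction on the order of a small graph. The inductions begin in the same way. The graph with no vertices has $P=1$ and $a(\varnothing)=z$, and it has no star ratios, so it satisfies each of the three propositions below. Suppose that one of the propositions holds for all graphs of order less than $k$, where $1\leq k\leq m$. Each proposition asserts that vertex ratios are nonzero, so \eqref{eq:remove} shows that $P(H)\neq0$ for \emph{every} graph $H$ of order $k$. Thus all the identities of Section~\ref{sec:recursions} may be evaluated at $z$ for graphs of order $k$. In each proof we start from this point, with $H$ an arbitrary graph of order $k$.

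\subsection{The case $\re z\leq0$}

In this range it is enough to keep track of absolute values. Put $\kappa=-\cos\varphi\geq0$ and $c=\frac23+\kappa$.

\begin{prop}
\label{prop:left}
If $\re z\leq0$, then every small graph $H$ is $c$-tame and satisfies $|a_H(T)|\geq\frac23m$ for all $T$.
\end{prop}

\begin{proof}
Let $H'$ be any small $c$-tame graph. By Lemma~\ref{lem:tame}(ii),
\begin{equation}
\label{eq:leftlower}
|a_{H'}(T)|\geq\tfrac43\left(m-\tfrac12|T|\right)\geq\tfrac43\sqrt{m(m-|T|)}.
\end{equation}
The first inequality gives $|a_{H'}(T)|\geq\frac23m$, so it suffices to prove that $H$ is $c$-tame. We also have
\[
\bigl|z-|T|\bigr|^2\leq\left(\tfrac{16}9+\tfrac83\kappa+1\right)m^2\leq\left(\tfrac53+\kappa\right)^2m^2,
\]
and therefore
\begin{equation}
\label{eq:leftupper}
|a_{H'}(T)|\leq\left(\tfrac73+2\kappa\right)m.
\end{equation}
By induction, these bounds apply to the three vertex ratios in the last expression of \eqref{eq:r}. Using \eqref{eq:room}, we obtain
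\[
\sqrt{d_ud_v}\;|r_H(uv,W)|\leq\tfrac9{16}\left(\tfrac73+2\kappa\right)=\tfrac{21}{16}+\tfrac98\kappa\leq2c.
\]
Hence $H$ is $c$-tame by Lemma~\ref{lem:tame}(i).
\end{proof}

\subsection{The case $\re z\geq m$}

In this range we show that adding an edge to a small graph never increases $|P|$.

\begin{prop}
\label{prop:right}
If $\re z\geq m$, then every small graph $H$ has the following properties:
\begin{compactenum}[(i)]
\item $H$ is $\frac38$-tame;
\item every star ratio $x$ of $H$ satisfies $|1-x|\leq\frac34$;
\item every star ratio $x$ of $H$ satisfies $|x|\leq1$;
\item $|a_H(T)-z|\leq|T|$ for all $T$, and in particular $|a_H(T)|\geq\frac13m$.
\end{compactenum}
\end{prop}

\subsubsection{Proof of parts (i) and (ii)}

Part (iv) for $H-u$ and \eqref{eq:room} give
\[
|a_{H-u}(N_u)|\geq\tfrac43m-|N_u|\geq\tfrac43d_u.
\]
Together with \eqref{eq:r} and part (iii) for $H-u$, this shows that $|r_H(uv,W)|\leq3/(4d_u)$. Now (i) follows from Lemma~\ref{lem:tame}(i). Part (ii) follows from \eqref{eq:star}, in which the sum has at most $d_u$ terms.

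\subsubsection{Proof of parts (iii) and (iv)}

Write $\re z=(1+\xi)m$, where $0\leq\xi\leq\frac13$. We first check that every vertex ratio $a$ of a graph of order less than $k$ satisfies
\begin{equation}
\label{eq:rightlower}
|a|\geq\frac{2m}{5+8\xi}.
\end{equation}
If $\xi\geq\frac18$, this follows from (iv). If $\xi\leq\frac18$, then (i) and Lemma~\ref{lem:tame}(ii) give $|a|\geq\im z-\frac38m$, so it suffices to show that
\[
\sqrt{\tfrac{16}9-(1+\xi)^2}-\frac38-\frac2{5+8\xi}\geq0.
\]
The left side is concave in $\xi$. Its values at $\xi=0$ and $\xi=\frac18$ are $\frac{\sqrt7}3-\frac{31}{40}$ and $\frac{\sqrt{295}-17}{24}$, and both are positive. This proves \eqref{eq:rightlower}.

Now let $uv$ be a non-edge of $H$. We use the notation of Proposition~\ref{prop:edge}, with $u$ and $v$ labeled so that $s\leq t$. Since $|N_u|+t=|W|\leq m-2$, part (iv) for $L$ gives $\re a_L(N_u)\geq2+\xi m+t$. Parts (ii) and (iii) for smaller graphs give $\re X\geq s/4$ and $|Y|\leq st$. By \eqref{eq:F} and \eqref{eq:rightlower},
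\[
\re F_H(uv)\geq2+\xi\left(m-\frac{4st}m\right)+\left(t+\frac s4-\frac{5st}{2m}\right).
\]
The first expression in parentheses is nonnegative because $s+t\leq m$. The second is nonnegative because
\[
m(4t+s)-10st\geq(s+t)(4t+s)-10st=(4t-s)(t-s)\geq0.
\]
Thus $\re F_H(uv)\geq2$, and \eqref{eq:edge} gives $|P(H+uv)|\leq|P(H)|$. This holds for every non-edge of every graph of order $k$, so adding edges one at a time proves (iii). Part (iv) follows from (iii) and \eqref{eq:first}. \qed

\subsection{The case $0\leq\re z\leq m$}

In the remaining range, adding an edge can increase $|P|$. We show instead that it rotates $P$ counterclockwise, and we confine the vertex ratios to a sector.

Let $\varphi_0=\arccos\frac34$, so that $\varphi_0\leq\varphi\leq\frac\pi2$, and put
\[
\alpha=\varphi-\varphi_0,\qquad M=\frac1{\cos\alpha},\qquad c=\frac{3M}8.
\]
Since $0\leq\alpha\leq\frac\pi2-\varphi_0$ and $\sin\varphi_0=\frac{\sqrt7}4$, we have
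\begin{equation}
\label{eq:constants}
\re(e^{-i\alpha}z)=m,\qquad \tan^2\alpha\leq\frac97,\qquad c+\cos\varphi\leq\frac3{2\sqrt7}+\frac34<\frac43.
\end{equation}
Moreover $2\sin\varphi\cos\alpha=\sin(2\varphi-\varphi_0)+\sin\varphi_0\geq2\sin\varphi_0$, and so
\[
\im z\geq\tfrac{\sqrt7}3Mm>\tfrac78Mm.
\]
Lemma~\ref{lem:tame}(ii) now shows that every small $c$-tame graph $H'$ satisfies
\begin{equation}
\label{eq:midlower}
|a_{H'}(T)|\geq\tfrac43(m-|T|)\qquad\text{and}\qquad\im a_{H'}(T)\geq\tfrac12Mm.
\end{equation}

\begin{prop}
\label{prop:middle}
If $0\leq\re z\leq m$, then every small graph $H$ has the following properties:
\begin{compactenum}[(i)]
\item $H$ is $c$-tame, and in particular $\im a_H(T)>0$ for all $T$;
\item $\re\bigl(e^{-i\alpha}a_H(T)\bigr)\geq m-|T|$ for all $T$;
\item every star ratio of $H$ has the form $x=|x|e^{i\chi}$, where
\begin{equation}
\label{eq:lens}
0\leq\chi\leq\tfrac\pi2+\alpha\qquad\text{and}\qquad|x|\leq\cos\chi+\tan\alpha\sin\chi.
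\end{equation}
\end{compactenum}
\end{prop}

Note that \eqref{eq:lens} implies $\im x\geq0$ and $|x|\leq M\cos(\chi-\alpha)\leq M$. The proof of part (ii) rests on the following inequality in the plane.

\begin{lemma}
\label{lem:plane}
Let $d>0$. Suppose that $x$ satisfies \eqref{eq:lens}, and that $a$ satisfies $\im a>0$ and $\re(e^{-i\alpha}a)\geq d$. Then
\[
\re\left(e^{-i\alpha}\frac xa\right)\geq-\frac{2(1-\cos\alpha)}d.
\]
\end{lemma}

\begin{proof}
We have $0<\arg a\leq\frac\pi2+\alpha$. If $\chi\geq2\alpha$, then $\chi-\alpha-\arg a$ lies in $[-\frac\pi2,\frac\pi2]$, and the real part in question is nonnegative.

Suppose instead that $0\leq\chi<2\alpha$. The number $e^{i\alpha}/a$ lies in the closed disk with center $\frac1{2d}$ and radius $\frac1{2d}$. Therefore
\begin{equation}
\label{eq:disk}
\re\left(e^{-i\alpha}\frac xa\right)\geq\frac{\re(e^{-2i\alpha}x)-|x|}{2d}=-\frac{|x|\sin^2(\alpha-\chi/2)}d.
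\end{equation}
Put $\tau=\cot\alpha\sin(\chi/2)$, so that $0\leq\tau\leq1$. Then
\[
0\leq\sin(\alpha-\chi/2)\leq(1-\tau)\sin\alpha\qquad\text{and}\qquad|x|\leq1+2\tau\tan^2\alpha.
\]
Thus $|x|\sin^2(\alpha-\chi/2)\leq Q\sin^2\alpha$, where
\[
Q=(1+2\tau)(1-\tau)^2+2(\tan^2\alpha-1)\,\tau(1-\tau)^2.
\]
On $[0,1]$ we have $(1+2\tau)(1-\tau)^2\leq1$ and $\tau(1-\tau)^2\leq\frac14$. If $\tan\alpha\leq1$, then $Q\leq1$. If $\tan\alpha>1$, then $\cos\alpha<\frac34$, and $Q\leq\frac87$ by \eqref{eq:constants}. In both cases $Q\leq2/(1+\cos\alpha)$. Hence $Q\sin^2\alpha\leq2(1-\cos\alpha)$, and the result follows from \eqref{eq:disk}.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:middle}, parts (i) and (ii)}

By \eqref{eq:r}, a pair ratio $r=r_H(uv,W)$ has the form $x/a$, where $x$ is a star ratio of $H-u$ and $a=a_{H-u}(N_u)$. The inductive hypothesis, together with \eqref{eq:room} and \eqref{eq:midlower}, gives $|x|\leq M$ and $|a|\geq\frac43d_u$. Thus $|r|\leq2c/d_u$, and (i) follows from Lemma~\ref{lem:tame}(i).

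The inductive hypothesis also allows us to apply Lemma~\ref{lem:plane} with $d=d_u$. Doing the same with $u$ and $v$ exchanged and averaging, we get
\[
\re(e^{-i\alpha}r)\geq-(1-\cos\alpha)\left(\frac1{d_u}+\frac1{d_v}\right).
\]
Then \eqref{eq:second}, \eqref{eq:charge} and \eqref{eq:constants} give
\[
\re\bigl(e^{-i\alpha}a_H(T)\bigr)\geq m-|T|\cos\alpha-(1-\cos\alpha)|T|=m-|T|,
\]
which is (ii).

\subsubsection{Proof of Proposition~\ref{prop:middle}, part (iii)}

Let $uv$ be a non-edge of any graph $H'$ of order $k$, and apply Proposition~\ref{prop:edge} to $H'$. By induction we have $\im X\geq0$ and $|Y|\leq M^2st\leq M^2m^2/4$. Using \eqref{eq:midlower} for $L$ and $K$, we find that
\[
\im F_{H'}(uv)\geq\frac{Mm}2-\frac{M^2m^2/4}{Mm/2}=0.
\]
By \eqref{eq:edge}, this means that
\begin{equation}
\label{eq:rotate}
\im\frac{P(H'+uv)}{P(H')}\geq0.
\end{equation}

Now consider a star ratio $x=x_H(u,T)$. By \eqref{eq:x} we have $x=a'/a$, where $a=a_{H-u}(N_u)$ and $a'=a_{H-u}(N_u\cup T)$. Pass from $N_u$ to $N_u\cup T$ by adding one vertex at a time. By (i) and (ii) for $H-u$, all the vertex ratios along the way have arguments in $(0,\frac\pi2+\alpha]\subseteq(0,\pi)$. The quotient of each one by its predecessor has the form \eqref{eq:rotate}, so these arguments weakly increase. Writing $\beta=\arg a$ and $\beta'=\arg a'$, we conclude that $\chi=\beta'-\beta$ lies in $[0,\frac\pi2+\alpha]$.

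By \eqref{eq:first}, the difference $a-a'$ is a sum of star ratios of $H-u$. These have nonnegative imaginary parts by induction, so $\im a'\leq\im a$. Therefore
\[
|x|=\frac{\im a'}{\im a}\cdot\frac{\sin\beta}{\sin\beta'}\leq\frac{\sin(\beta'-\chi)}{\sin\beta'}=\cos\chi-\cot\beta'\sin\chi\leq\cos\chi+\tan\alpha\sin\chi,
\]
where the last step uses $\beta'\leq\frac\pi2+\alpha$. This proves (iii). \qed

\subsection{End of proof of Theorem~\ref{thm:main}}

Let $G$ have order $n\geq2$ and suppose that $|z|\geq\frac43(n-1)$. Since $P(G)$ has real coefficients, we may assume that $\im z\geq0$. Put $m=\frac34|z|$ and choose a vertex $u$ of $G$. Then $G-u$ is small. At least one of Propositions~\ref{prop:left}, \ref{prop:right} and~\ref{prop:middle} applies, and it shows that $P(G-u)$ and all vertex ratios of $G-u$ are nonzero at $z$. By \eqref{eq:remove}, we have $P(G,z)\neq0$. \qed

\section{Further remarks and questions}
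\label{sec:remarks}

\subsection{Imaginary parts}

Let $I(n)$ be the largest imaginary part of a chromatic root of a graph of order $n$. Brown and Wagner \cite{BW} proved that $I(n)\geq n/5$ for all large $n$, and they report computations suggesting that complete bipartite graphs reach about $0.72n$. Theorem~\ref{thm:main} gives $I(n)<\frac43n$. Their question of whether $I(n)/n$ converges is not answered by our methods.

Their lower bound also shows that Theorem~\ref{thm:dense} is sharp up to the constant. For large $k$, take a graph of order $k$ with a root of imaginary part at least $k/5$, and join it completely to a clique of order $n-k$. This translates its roots by $n-k$. The resulting graph has $\mu\leq k^2/2$ non-edges, and it has a root at distance at least $\sqrt{2\mu}/5$ from the real axis. What is the best constant in Theorem~\ref{thm:dense}?

\subsection{Limits of dense graphs}

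Suppose that $G_n$ has order $n$ and that the sequence $(G_n)$ converges in the sense of dense graph limits. Let $\nu_n$ be the uniform probability measure on the chromatic roots of $G_n$, each divided by $n$. By \cite[Thm.~1.3]{CFHH}, every moment $\int w^j\,d\nu_n(w)$ converges. It is deduced there that $P(G_n,Cn)^{1/n}/n$ converges for $C>8$. Theorem~\ref{thm:main} widens this range.

\begin{cor}
The sequence $P(G_n,Cn)^{1/n}/n$ converges for every real $C>\frac43$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, we have
\[
\frac1n\log\frac{P(G_n,Cn)}{(Cn)^n}=-\sum_{j\geq1}\frac1{jC^j}\int w^j\,d\nu_n(w),
\]
and the $j$th term has modulus at most $(4/(3C))^j$. The result follows by dominated convergence.
\end{proof}

\subsection{Toward the exact bound}

Conjecture~\ref{conj:main} remains open. Each of the three cases in Section~\ref{sec:main} contains an inequality that is nearly tight at $4/3$, so a much smaller constant will need more than a new choice of parameters. One source of loss is that we bound each pair ratio in \eqref{eq:second} for the worst set $W$. These sets depend on the order in which $T$ is built, and one is free to average over all orders. Can such averaging prove the conjecture for roots in the left half-plane?

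\subsection{The Potts model}

Sokal's bound \cite{Sokal} holds more generally for the partition function of the antiferromagnetic Potts model, in which a monochromatic edge has a weight in $[0,1]$ instead of being forbidden. Does Theorem~\ref{thm:main} hold in that generality, and is the complete graph still extremal there?

\end{document}
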